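\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\x{{\bar X}}
\newcommand\g{{\bar g}}
\newcommand\rx{{\R[\x]}}
\newcommand\cP{\mathcal P}
\newcommand\cZ{\mathcal Z}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cA{\mathcal A}
\newcommand\ep\varepsilon
\newcommand\si\sigma
\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\al\alpha
\newcommand\de\delta
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
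\title[Putinar's Positivstellensatz and the size of the constraints]
{The complexity of Putinar's Positivstellensatz\\ in terms of the constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_1,\dots,g_m$ be polynomials with $\tau$-bit integer coefficients that
generate an archimedean quadratic module and define a set
$S\subseteq[-1,1]^n$. Let $f$ have degree $d$ and minimum $f^*>0$ on $S$, and
put $\kappa=d^2\|f\|/f^*$. We show that $f$ has a Putinar representation of
degree at most $c\sqrt\kappa\,(\tau+\log\kappa)^2$, where $c$ is an elementary
recursive function of $n$, $m$ and the degrees of the $g_i$ alone. No ball
constraint and no certificate of the archimedean property is assumed to be
given. The bound is optimal in $\kappa$ and $\tau$ simultaneously. It rests on
an effective result for arbitrary quadratic modules: if $-1$ has a
representation, then it has one of degree linear in $\tau$. It follows that the
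archimedean property can be decided in elementary time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rx$ be the real polynomial ring in $\x=(X_1,\dots,X_n)$. We put
$|\x|^2:=\sum_iX_i^2$ and write $\|p\|$ for the sum of the absolute values of
the coefficients of a polynomial $p$. A tuple $\g=(g_1,\dots,g_m)$ of
polynomials, always completed by $g_0:=1$, defines the set
$$S(\g):=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_m(x)\ge0\}$$
and the \emph{quadratic module} $M(\g)$ of all sums $\sum_{i=0}^m\si_ig_i$ in
which the $\si_i$ are sums of squares. Those sums with $\deg(\si_ig_i)\le k$ for
all $i$ form the cone $M(\g,k)$. Admitting products of the $g_i$ as well, one
gets the truncated \emph{preordering} $T(\g,k)$. The module $M(\g)$ is
\emph{archimedean} if it contains $N-|\x|^2$ for some real number $N$.

\begin{theorem}[Putinar \cite{put}]\label{putinar}
If $M(\g)$ is archimedean, then it contains every polynomial that is positive
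on $S(\g)$. In particular, it contains $-1$ if $S(\g)=\emptyset$.
\end{theorem}

How large must $k$ be for a positive polynomial $f$ to lie in $M(\g,k)$? Nie and
Schweighofer \cite{ns} gave the first general estimate. It involves three data:
the description $\g$, the degree of $f$, and the ratio $\|f\|/f^*$, where $f^*$
is the minimum of $f$ on $S(\g)$. Their estimate is exponential in a power of
this ratio. Polynomial estimates, with exponents depending on a \L ojasiewicz
exponent of $\g$, followed in \cite{bm,bmp,hvz}. The dependence on the ratio has
now been determined. The following theorem is proved by Zhao and Gan \cite{zg}.
For $f=p+\ep$ with fixed $p$, it is also announced, with a formal verification,
in \cite{tb}.

\begin{theorem}[\cite{tb,zg}]\label{known}
Let $M(\g)$ be archimedean and $S(\g)\ne\emptyset$. For each $d$ there is a
constant $C=C(\g,d)$ such that every $f$ with $\deg f\le d$, $\|f\|\le1$ and
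$f^*\ge\de$, where $0<\de\le1$, lies in $M(\g,C\de^{-1/2}\log^2(2/\de))$. For
some $\g$, this order in $\de$ is attained.
\end{theorem}

What remains open is the first of the three data. Nie and Schweighofer point out
that they have no formula for their constant in terms of $\g$. The later
estimates contain unspecified constants or \L ojasiewicz constants. They also
start from a given representation of some $N-|\x|^2$, or from explicit bounding
constraints. Whether such a representation exists is decided by a valuation
theoretic criterion of Jacobi and Prestel \cite{jp,pd}, which says nothing about
degrees. The criterion was made into an algorithm by Canto Cabral \cite{cc} for
$n=2$ and by Wagner \cite{wag} in general, so some computable degree bound
exists. To our knowledge, no elementary recursive bound has been available, and
the growth of the degree with the coefficients of $\g$ has been unknown. This
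article settles both points.

Throughout, $D\ge2$ is an upper bound for the degrees of the $g_i$. We say that
$\g$ has \emph{bit size $\tau$} if $\tau\ge1$ and its coefficients are integers
of absolute value at most $2^\tau$. A quantity is called \emph{bounded} if it is
at most $E(n+m+D)$, where $E$ is a tower of exponentials whose height is an
absolute constant. All constants implied by $O(\cdot)$ are bounded in this
sense. In particular, they depend neither on $f$ nor on the coefficients
of~$\g$.

\begin{theorem}\label{main}
There is a bounded constant $c\ge1$ with the following property. Let $\g$ have
bit size $\tau$, let $M(\g)$ be archimedean and let
$\emptyset\ne S(\g)\subseteq[-1,1]^n$. If $f\in\rx$ has degree $d\ge1$ and
$f^*>0$, then
$$f\in M\left(\g,\;c\sqrt\kappa\,(\tau+\log\kappa)^2\right),
\qquad\text{where }\kappa:=d^2\frac{\|f\|}{f^*}.$$
\end{theorem}

No relation between $\tau$ and $\kappa$ allows a better order. This is so even
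if the set is fixed and a ball constraint is present.

\begin{theorem}\label{sharp}
Let $n=4$, $m=6$ and $D=2002$. There is an absolute constant $c'>0$ such that,
for every integer $\tau\ge1$, some tuple $\g$ of bit size $\tau$ has the
following properties. It contains $1-2|\x|^2$, it defines the set
$\{x\in\R_{\ge0}^4\mid |x|^2\le1/2\}$, and
$$X_1+\ep\notin M\left(\g,\;c'\ep^{-1/2}(\tau+\log(1/\ep))^2\right)
\qquad\text{for all }0<\ep\le1/8.$$
\end{theorem}

For preorderings, the square in Theorem \ref{main} can be dropped (Remark
\ref{schm}). Thus the worst case degree grows quadratically with $\tau$ in
Putinar's theorem, and at most linearly in Schm\"udgen's theorem \cite{smn}.

Theorem \ref{main} is derived from the next result. Its first part has no
compactness hypothesis of any kind.

\begin{theorem}\label{refute}
Let $\g$ have bit size $\tau$.
\begin{enumerate}[\rm(a)]
\item If $-1\in M(\g)$, then $-1=\sum_{i=0}^m\si_ig_i$ with sums of squares
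$\si_i$ such that $\deg\si_i=O(\tau)$ and $\|\si_i\|\le2^{O(\tau^2)}$.
\item If $M(\g)$ is archimedean, then $N-|\x|^2\in M(\g,O(\tau))$ for some
$N\le2^{O(\tau)}$.
\end{enumerate}
\end{theorem}

For preorderings, Lombardi, Perrucci and Roy \cite{lpr} bound the degree of a
representation of $-1$ independently of the coefficients. For quadratic modules
this is impossible, since the linear growth in (a) does occur (Remark
\ref{linear}). The main point of our proof is that a weaker kind of certificate
does exist in bounded degree.

\begin{definition}
Let $0<\eta\le1$. A real vector $\la\ne0$ is \emph{$\eta$-indefinite} if it has
an entry $\ge\eta|\la|_\infty$ and an entry $\le-\eta|\la|_\infty$.
\end{definition}

\begin{theorem}\label{normal}
For a tuple $\g$ with real coefficients, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $-1\in M(\g)$.
\item There are $\eta>0$ and sums of squares $\si_0,\dots,\si_m$ of bounded
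degree such that $(1+\si_0,\si_1g_1,\dots,\si_mg_m)$ is $\eta$-indefinite at
every point of $\R^n$.
\end{enumerate}
\end{theorem}

In (i) the terms have to cancel. In (ii) the positive and the negative terms
only have to be of comparable size. Making them cancel costs degree
$O(\log(2/\eta))$, and this is where $\tau$ enters.

For fixed $\g$ and $d$, Theorem \ref{main} gives back the order in Theorem
\ref{known}. Our constant $c$ is enormous as a function of $n+m+D$, and we do
not claim that this function is close to optimal.

Section \ref{optimization} draws the consequences for polynomial optimization.
Section \ref{models} constructs compactifications of bounded degree. They are
used in Section \ref{minusone} to prove Theorems \ref{normal} and
\ref{refute}(a). Theorems \ref{refute}(b) and \ref{main} are proved in Section
\ref{upper}, and Theorem \ref{sharp} in Section \ref{lower}.

We use three results of effective real algebraic geometry.
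\begin{enumerate}[(T1)]
\item \cite[Theorem 1.4.2]{lpr} Let $p,h_1,\dots,h_r\in\rx$ be boundedly many
polynomials of bounded degree. If no real point satisfies $p\ne0$ and
$h_1,\dots,h_r\ge0$, then $p^{2e}+\sum_Js_J\prod_{i\in J}h_i=0$, where $J$ runs
over the subsets of $\{1,\dots,r\}$, the exponent $e$ is bounded, and the $s_J$
are sums of squares of bounded degree.
\item \cite{br} Consider boundedly many polynomial equations and weak
inequalities of bounded degree and bit size $O(\tau)$ in boundedly many real
unknowns. There is a ball of radius $2^{O(\tau)}$ about $0$ that meets the
solution set if this set is non-empty, and contains it if it is compact.
\item \cite[Chapter 14]{bpr} Quantifier elimination over $\R$ takes elementary
time. Eliminating one block of $n$ quantifiers from polynomials of degree at most
$\de\ge2$ yields polynomials of degree at most $\de^{c_0n}$, with $c_0$ absolute.
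\end{enumerate}

\section{Consequences for Lasserre's procedure}\label{optimization}

Lasserre \cite{las} approximates $f^*$ from below by the numbers
$$f_k^*:=\sup\{a\in\R\mid f-a\in M(\g,k)\},$$
each of which is the value of a semidefinite program. Theorem \ref{main} gives an
error estimate in which the coefficients of the constraints appear only through
their bit size.

\begin{theorem}
Let $\g$ and $c$ be as in Theorem \ref{main} and let $f\in\rx$ have degree
$d\ge1$. For every integer $k\ge1$ with $k\ge7cd(\tau+\log k)^2$,
$$0\le f^*-f_k^*\le49c^2d^2\|f\|\,\frac{(\tau+\log k)^4}{k^2}.$$
\end{theorem}

\begin{proof}
Let $a$ be the right hand side, so that $a\le\|f\|$. The polynomial $f-f^*+a$
has norm at most $3\|f\|$ and minimum $a$. Its parameter $\kappa$ therefore
satisfies $\sqrt\kappa\le k/(4c(\tau+\log k)^2)\le k$. Hence
$c\sqrt\kappa(\tau+\log\kappa)^2\le k$, and Theorem \ref{main} applies.
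\end{proof}

One also gets a bound in terms of the size of the input alone.

\begin{corollary}
Let $(\g,f)$ have bit size $\tau$ and let $\deg f\le D$. If $M(\g)$ is archimedean
and $f>0$ on $S(\g)$, then $f\in M(\g,2^{O(\tau)})$.
\end{corollary}

\begin{proof}
If $S(\g)=\emptyset$, use Theorem \ref{refute}(a) and $4f=(f+1)^2-(f-1)^2$.
Otherwise apply (T2) to the compact set $\{(x,y)\mid x\in S(\g),\ yf(x)=1\}$.
This gives $f^*\ge2^{-O(\tau)}$ and $S(\g)\subseteq[-R,R]^n$ for an integer
$R\le2^{O(\tau)}$. Now apply Theorem \ref{main} to $\g(R\x)$ and $f(R\x)$.
\end{proof}

Finally, the hypothesis that guarantees convergence can be tested.

\begin{corollary}
For given $n,m,D$, the real tuples $\g$ for which $M(\g)$ is archimedean form a
semialgebraic set. For $\g$ of bit size $\tau$, membership in this set can be
decided in time $O(\tau^2)$. The same holds for the property $-1\in M(\g)$.
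\end{corollary}

\begin{proof}
Condition (ii) of Theorem \ref{normal} is a first order formula of bounded length
in the coefficients of $\g$. Moreover, $M(\g)$ is archimedean if and only if
$-1\in M(\g,|\x|^2-N)$ for some $N\ge1$, where the polynomial $|\x|^2-N$ is
appended to $\g$. One implication is Theorem \ref{putinar}. The other is the proof
of Lemma \ref{ball} below with the estimates left out. By (T3), equivalent
quantifier-free formulas can be found in bounded time. It remains to evaluate
them.
\end{proof}

\section{Models with normal crossings}\label{models}

We need compactifications on which the $g_i$ are locally monomials. The known
bound for Hironaka's algorithm \cite{bgmw} is not elementary in $n$, so we take
another route. It combines Thom's lemma and the stratifying families of
\cite[Section 9.1]{bcr} with Tevelev's tropical compactifications \cite{tev}. The
use of successive discriminants goes back to Jung; compare \cite{adj,bp}.

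\begin{proposition}\label{model}
Let $\g$ have real coefficients. There are boundedly many smooth irreducible
locally closed varieties $W_1,\dots,W_r\subseteq\C^n$, defined over $\R$, whose
sets of real points are non-empty and partition $\R^n$, such that the following
holds for each $W=W_j$.
\begin{enumerate}[\rm(a)]
\item $V_j:=W_1(\R)\cup\dots\cup W_j(\R)$ is the real zero set of a sum of
squares of bounded degree.
\item Each $g_i$ vanishes either everywhere or nowhere on $W$.
\item A tuple $\varphi$ of boundedly many real polynomials of bounded degree,
without zeros on $W$, embeds $W$ as an open subset of a smooth projective variety
$Y$. The boundary $Y\setminus W$ is a divisor with simple normal crossings.
\item The components of all intersections of boundary components are bounded in
number and degree. A boundary component with a real point is defined over $\R$.
If $g_i\ne0$ on $W$, then $|\ord_Eg_i|$ is bounded for each boundary
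component~$E$.
\end{enumerate}
\end{proposition}

Let $\K$ be the field of complex Puiseux series in $t$, with the valuation
$\ord$. For $a,b\in\K$, write $a\sim b$ if $a=b=0$ or if $a$ and $b$ have the
same leading term. The \emph{reduction} of a non-zero polynomial over $\K$ is
obtained by dividing by the largest possible power of $t$ and setting $t=0$.

\begin{lemma}\label{thom}
Let $\cP\subseteq\K[X]$ be a set of non-constant polynomials that contains all
non-constant derivatives of its members.
\begin{enumerate}[\rm(a)]
\item If a member of $\cP$ has a root $\al$ with $\ord(\al-a)\ge e$, then there is
$P\in\cP$ such that the reduction of $P(a+t^e\xi)\in\K[\xi]$ has degree one.
\item If $P(a)\sim P(b)$ for all $P\in\cP$, then $a-\al\sim b-\al$ for every root
$\al$ of a member of $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Q\in\cP$ has $j\ge1$ such roots, counted with multiplicity, then the
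reduction of $Q(a+t^e\xi)$ has degree $j$. Take $P:=Q^{(j-1)}$.

(b) Let $a\ne b$ and $e:=\ord(a-b)$. A polynomial $P$ as in (a) would satisfy
$P(a)\not\sim P(b)$, because a polynomial of degree one is injective. So every
root satisfies $\ord(\al-a)<e$, which is the claim.
\end{proof}

After a real linear change of coordinates, there are finite sets
$\cP_k\subseteq\R[X_1,\dots,X_k]$, $1\le k\le n$, with the following properties.
\begin{itemize}
\item Every $P\in\cP_k$ has positive degree in $X_k$ and a constant leading
coefficient with respect to $X_k$. The set $\cP_k$ contains $X_k$ and all
non-constant $X_k$-derivatives of its members.
\item $\cP_n$ contains the non-constant $g_i$.
\item For $k\ge2$, the set $\cP_{k-1}$ contains the non-constant principal
subresultant coefficients of $F_k:=\prod_{P\in\cP_k}P$ and
$\partial F_k/\partial X_k$.
\end{itemize}
Indeed, construct $\cP_n,\dots,\cP_1$ in this order, making a generic linear
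change of $X_1,\dots,X_k$ before taking the derivatives for $\cP_k$. At each step
the sum of the degrees grows polynomially. So $\cP:=\bigcup_k\cP_k$ consists of
boundedly many polynomials of bounded degree.

Fix $\cZ\subseteq\cP$. Let $C_k\subseteq\C^k$ be the set of points at which the
vanishing members of $\cP_1\cup\dots\cup\cP_k$ are exactly those in $\cZ$. The
other members are the coordinates of a map $\iota$ from $C_k$ to a torus
$(\C^*)^{\nu}$. It is a closed embedding, because each of $X_1,\dots,X_k$ is either
zero on $C_k$ or a coordinate of $\iota$. For $w\in\Z^\nu$, let $\cC_k(w)$ be the
closure of
$$\{(t^{-w}\iota(x),t)\mid x\in C_k,\ t\in\C^*\}\quad\text{in}\quad
(\C^*)^\nu\times\C.$$
Its scheme theoretic fibre over $t=0$ is the initial degeneration $\ini_wC_k$,
which does not change when $w$ is replaced by a positive multiple.

\begin{lemma}\label{schoen}
All initial degenerations $\ini_wC_k$ are smooth.
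\end{lemma}

\begin{proof}
As $\cC_k(w)$ is flat over $\C$, the claim says that, near every point with $t=0$,
it is a manifold on which $t$ is a submersion. We use induction on $k$, starting
from the point $C_0$. Let $p\in\ini_wC_k$, and let $p'$ and $w'$ be the
projections of $p$ and $w$ that forget the coordinates coming from $\cP_k$.

By induction, $(p',0)$ has a neighbourhood $B$ in $\cC_{k-1}(w')$ that is a
polydisc with coordinates $(u,t)$ centred at this point. The functions
$x'=(x_1,\dots,x_{k-1})$ are meromorphic on $B$, with poles only on $t=0$. The
number of distinct roots of $F_k(x',X_k)$ is determined by the vanishing
subresultants, so it is constant on $B^*:=B\setminus\{t=0\}$. The roots thus form
a finite covering of $B^*$. Replacing $w$ by a multiple replaces $t$ by a root of
$t$. Since $\pi_1(B^*)=\Z$, we may assume that the roots $\al,\beta,\dots$ are
single valued. They are holomorphic on $B^*$ and meromorphic on $B$. The
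difference of two of them has no zeros on $B^*$, so it is a power of $t$ times a
unit on $B$. Every $P\in\cP_k$ is a constant times a product of factors $X_k-\al$.

We indicate restriction to $u=0$ by a superscript $0$, so that $\al^0\in\K$ and
$P^0\in\K[X_k]$. Lemma \ref{thom} applies to the $P^0$. The coordinates of
$\cC_k(w)$ over $B$ are $y_P=t^{-w_P}P$ for $P\in\cP_k\setminus\cZ$.

\emph{Case 1: $\cZ$ meets $\cP_k$.} Over $B^*$, the set $C_k$ consists of some of
the graphs $x_k=\al$. On such a graph, each $y_P$ is a power of $t$ times a unit.
If the closure of the graph contains $(p,0)$, then all these powers are trivial.
The closure is then the graph of a holomorphic map on $B$, and
$P^0(\al^0)\sim p_Pt^{w_P}$. By Lemma \ref{thom}(b), this happens for only one
$\al$. This proves the claim.

\emph{Case 2: $\cZ$ does not meet $\cP_k$.} Over $B^*$, the set $C_k$ is the
complement of all the graphs. Take a curve germ in $\cC_k(w)$ at $(p,0)$ that does
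not lie in $t=0$, and describe it by Puiseux series $u(t)$ and $x_k(t)$. Choose the
root $\al$ so that $x_k(t)-\al(u(t),t)$ has maximal order. Let $\xi_0t^e$ be its
leading term and put $a:=\al^0+\xi_0t^e$. For any root $\beta$, maximality shows
that the leading terms of the two summands in
\begin{equation}\label{split}
x_k-\beta=(x_k-\al)+(\al-\beta)
\end{equation}
do not cancel along the curve. The leading term of $\al-\beta$ along the curve is
that of $\al^0-\beta^0$. Hence
\begin{equation}\label{transport}
x_k(t)-\beta(u(t),t)\sim a-\beta^0\qquad\text{for every root }\beta,
\end{equation}
and so $P^0(a)\sim p_Pt^{w_P}$ for all $P\in\cP_k$. Any other such curve yields an
element $\tilde a$ with the same properties. Lemma \ref{thom}(b) gives
$\tilde a-\al^0\sim\xi_0t^e$. By (\ref{transport}), the function
$\xi:=(x_k-\al)/t^e$ therefore tends to $\xi_0$ along \emph{every} such curve.

Replacing $w$ by a multiple again, we may assume $e\in\Z$. Near the point
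$(u,\xi,t)=(0,\xi_0,0)$, each function (\ref{split}) is a power of $t$ times a
unit. So the $y_P$ are holomorphic units there, with values $p_P$ at that point.
By Lemma \ref{thom}(a), one of the functions $y_P(0,\xi,0)$ is a polynomial of
degree one in $\xi$. Thus $(u,\xi,t)\mapsto(u,(y_P),t)$ parametrizes a submanifold
germ of $\cC_k(w)$ at $(p,0)$ on which $t$ is a submersion. This germ contains all
curve germs at $(p,0)$ that do not lie in $t=0$. Since $t\ne0$ on a dense subset
of $\cC_k(w)$, it is the whole germ of $\cC_k(w)$.
\end{proof}

An irreducible closed subvariety $W$ of a torus whose initial degenerations are
all smooth is \emph{sch\"on} in the sense of \cite{tev}; see
\cite[Proposition 3.9]{hk}. By \cite[Theorem 1.5]{lq}, it then has the following
property. For every fan with support $\trop(W)$, the closure $Y$ of $W$ in the
corresponding toric variety is complete, and the multiplication map from the
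product of the torus and $Y$ to the toric variety is smooth. For a unimodular
fan, this implies that $Y$ is smooth and transversal to all torus orbits.

\begin{proof}[Proof of Proposition \ref{model}]
Each set $C_n$ is smooth, by Lemma \ref{schoen} with $w=0$. Let the $W_j$ be those
components of the sets $C_n$, for all $\cZ$, that have a real point. They are
stable under conjugation, and B\'ezout's inequality bounds their number and their
degrees. List them by decreasing size of $\cZ$. At a point of
$\overline W_j\setminus W_j$, more members of $\cP$ vanish than on $W_j$. So $V_j$
is the set of real points of $\overline W_1\cup\dots\cup\overline W_j$, which gives
(a). Part (b) is clear.

Let $W=W_j\subseteq(\C^*)^\nu$. Since $\cC_n(w)$ is smooth, its irreducible
components are disjoint. So $\ini_wW$ is open in $\ini_wC_n$, and $W$ is sch\"on.
The projective closure of $W$ is the zero set of an ideal generated in bounded
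degree. All reduced Gr\"obner bases of this ideal have bounded degree \cite{dub}.
Hence its Gr\"obner fan is refined by the fan cut out by all hyperplanes whose
integer normal vectors have length below a suitable bounded number. The latter fan
is complete and projective, and $\trop(W)$ is a union of its cones \cite{ms}.

Make this fan simplicial by barycentric subdivision, and then unimodular by the
usual star subdivisions \cite[Section 11.1]{cls}. It remains projective. Each of
these star subdivisions replaces some maximal cones by at most $\nu$ cones of
smaller multiplicity each, so their number is bounded. Each multiplies the maximal
length of a ray generator by at most $\nu$. The final fan is therefore given by
bounded data. By Cramer's rule it has a strictly convex integral support function
with bounded slopes. So its toric variety is embedded in projective space by
boundedly many monomials of bounded degree. Composing them with $\iota$ gives
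$\varphi$.

The result quoted above, applied to the cones in $\trop(W)$, yields (c). The
intersections of $Y$ with orbit closures are linear sections of $Y$, so
B\'ezout's inequality bounds their components. A boundary component $E$ is a
connected component of the intersection of $Y$ with a toric divisor, and hence is
real if it has a real point. By transversality, $\ord_Eg_i$ is zero or a
coordinate of a ray generator. This proves (d).
\end{proof}

\section{Representations of $-1$}\label{minusone}

We start from a representation of $-1$ of unknown degree. On each stratum of a
model we record only which of its terms dominate. From this finite information we
then build new multipliers of bounded degree. The dominating terms correspond to
weakly isotropic residue forms in the local-global principle of Br\"ocker and
Prestel \cite{pd}.

\begin{lemma}\label{select}
Let $-1\in M(\g)$ and let $W$ be one of the varieties of Proposition \ref{model}.
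There are $\eta>0$ and sums of squares $p_0,\dots,p_m$ of bounded degree such that,
on $W(\R)$, we have $p_0>0$ and $(p_0g_0,\dots,p_mg_m)$ is $\eta$-indefinite.
\end{lemma}

\begin{proof}
Write $\sum_is_ig_i=0$ with sums of squares $s_i$ and $s_0\ge1$. Let $I$ be the
set of all $i$ for which $s_ig_i$ does not vanish identically on $W$. Then
$0\in I$, and we put $p_i:=0$ for $i\notin I$.

A \emph{stratum} is either $Y$ or a component, containing a real point, of an
intersection of boundary components. Let $\cE(Z)$ be the set of boundary
components containing the stratum $Z$, and let $Z^\circ$ be the set of real points
of $Z$ that lie on no other boundary component. The sets $Z^\circ$ partition
$Y(\R)$. Near a point $q\in Z^\circ$, we denote by $x_E$ a real local equation of
$E\in\cE(Z)$.

\emph{Step 1: The dominating terms.} An ordering $(E_1,\dots,E_k)$ of $\cE(Z)$
defines a flag of strata ending in $Z$. The flag defines a valuation $v$ of
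$\R(Y)$ with values in the lexicographically ordered group $\Z^k$ and with residue
field $\R(Z)$. Consider the set of all $i\in I$ for which $v(s_ig_i)$ is minimal.
Let $\cA(Z)$ be the collection of these sets for all orderings. We claim:
\begin{enumerate}[(1)]
\item If $i,j\in A\in\cA(Z)$ and $E\in\cE(Z)$, then
$\ord_Eg_i\equiv\ord_Eg_j\pmod2$.
\item If $Z\subseteq Z'$, then every member of $\cA(Z')$ contains a member of
$\cA(Z)$.
\item If $A\in\cA(Z)$ and $q\in Z^\circ$, then there are $i,j\in A$ such that
$g_ig_j<0$ on $W(\R)$ near $q$.
\end{enumerate}
The field $\R(Z)$ is real, since $Z$ is smooth and has a real point. So
$v(s_i)\in2\Z^k$, and the residue $\bar s_i$ of $s_i/x^{v(s_i)}$ is a non-zero sum
of squares. Also $g_i=x^{v(g_i)}u_i$, where $u_i$ is a unit at $q$ and $v(g_i)$ is
the vector of the $\ord_Eg_i$. This gives (1). For (2), extend the ordering of
$\cE(Z')$ to one of $\cE(Z)$. For (3), the terms of minimal value in
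$\sum_is_ig_i=0$ give $\sum_{i\in A}\bar s_iu_i=0$ on $Z$. Evaluate this at general
real points of $Z$ close to $q$. It follows that $u_i(q)u_j(q)<0$ for some
$i,j\in A$, and (1) gives (3).

\emph{Step 2: The new multipliers.} Call a rational function \emph{admissible} if
it is a quotient of two sums of squares that are positive on $W(\R)$. Sums,
products and inverses of admissible functions are admissible. A stratum $Z\ne Y$
is smooth of bounded degree $\de$. Its ideal sheaf is therefore generated by real
forms $G_l$ of degree $\de$ \cite{mum}. The function
$$b_Z:=\sum_lG_l(\varphi)^2\Big/\Big(\sum_l\varphi_l^2\Big)^\de$$
is admissible. Let $\asymp$ denote equality up to positive constant factors. Near
a point of $T^\circ$, for any stratum $T$,
\begin{equation}\label{bz}
b_Z\asymp\max_{E\in\cE(Z)}x_E^2\quad\text{if }T\subseteq Z,\qquad
b_Z\asymp1\quad\text{otherwise.}
\end{equation}
For $i,j\in A\in\cA(Z)$, property (1) allows us to put
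$$c_{Z,i,j}:=\prod_{E\in\cE(Z)}b_E^{(\ord_Eg_j-\ord_Eg_i)/2}.$$
For $i\in I$ and $1\le k\le\dim Y$, define admissible functions by $r_i^{0}:=1$ and
\begin{equation}\label{rec}
r_i^{k}:=r_i^{k-1}+\sum_{Z,A}b_Z^{-K_k}
\Big(\sum_{j\in A}\frac1{r_j^{k-1}c_{Z,i,j}}\Big)^{-1}.
\end{equation}
Here the superscripts of $r$ are indices. The outer sum runs over the strata $Z$
of codimension $k$ and the sets $A\in\cA(Z)$ containing $i$. The integer $K_k$ is
chosen in the next step.

\emph{Step 3: Orders of magnitude.} For a stratum $T$, define a continuous
piecewise linear function $\psi_i^{k,T}$ of $w\in\R_{\ge0}^{\cE(T)}$ as follows. In
the expression for $|g_i|r_i^k$ given by (\ref{rec}), replace sums by minima,
products by sums and inverses by negatives. Replace $|g_i|$ by
$\sum_Ew_E\ord_Eg_i$. Replace $b_Z$ by $2\min_{E\in\cE(Z)}w_E$ if $T\subseteq Z$,
and by $0$ otherwise. By (\ref{bz}), on $W(\R)$ near any point of $T^\circ$,
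\begin{equation}\label{asym}
|g_i|r_i^k\asymp\exp(-\psi_i^{k,T}(w)),\qquad w_E=-\log|x_E|.
\end{equation}
If $T\subseteq T'$, then $\psi_i^{k,T'}$ is the restriction of $\psi_i^{k,T}$ to
the face $\R_{\ge0}^{\cE(T')}$. It suffices to check this for the function that
replaces $b_Z$. The only case that needs a comment is $T\subseteq Z$ and
$T'\not\subseteq Z$. Then $\cE(Z)\not\subseteq\cE(T')$, so the minimum vanishes on
the face.

Let $K_k$ be a common Lipschitz constant of all $\psi_i^{k-1,T}$ for the maximum
norm. There are at most $n$ steps, and in each of them the Lipschitz constants and
degrees grow by a bounded factor. So the $K_k$ and the degrees of the $r_i^k$ are
bounded.

\emph{Step 4.} We prove by induction on $k$:
\begin{quote}
If $T$ has codimension at most $k$ and $w\in\R_{\ge0}^{\cE(T)}$, then there is
$A\in\cA(T)$ such that $\min_{i\in I}\psi_i^{k,T}(w)$ is attained by all $i\in A$.
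\end{quote}
For $k=0$ all these functions are zero. Let $k\ge1$ and consider a summand $(Z,A)$
of (\ref{rec}) with $Z\ne T$. Then $T\not\subseteq Z$, so $b_Z$ is replaced by $0$.
The term $j=i$ shows that this summand contributes a function
$\ge\psi_i^{k-1,T}$, which does not affect the minimum. This settles the case of
codimension less than $k$.

If $T$ has codimension $k$, put $t:=\min_Ew_E$. By the choice of $c_{T,i,j}$,
$$\psi_i^{k,T}(w)=\min\Big\{\psi_i^{k-1,T}(w),\ \min_{i\in A\in\cA(T)}\mu_A\Big\},
\qquad\mu_A:=-2K_kt+\max_{j\in A}\psi_j^{k-1,T}(w).$$
Let $w'$ arise from $w$ by setting one smallest coordinate equal to zero. It lies
in the face belonging to a stratum $T'\supseteq T$ of codimension $k-1$. By
induction and (2), there is $A\in\cA(T)$ all of whose elements minimize
$\psi_j^{k-1,T}(w')$. Between $w'$ and $w$, each of these functions changes by at
most $K_kt$. Hence $\mu_A\le\min_j\psi_j^{k-1,T}(w)$. A set $A\in\cA(T)$ with the
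smallest $\mu_A$ therefore has the required property.

\emph{Step 5.} Put $r_i:=r_i^{\dim Y}$. By Step 4, (\ref{asym}) and (3), every
$q\in Y(\R)$ has a neighbourhood in which $(r_ig_i)_{i\in I}$ is
$\eta_q$-indefinite on $W(\R)$ for some $\eta_q>0$. As $Y(\R)$ is compact, a single
$\eta$ works everywhere. Multiplying the $r_i$ by the product of their denominators
gives the $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}, \rm(i)$\Rightarrow$(ii)]
We achieve (ii) on the sets $V_j$ one after the other, beginning with
$V_0=\emptyset$ and $\si_i=0$. Suppose that $\la:=(1+\si_0,\si_1g_1,\dots,\si_mg_m)$
is $\eta$-indefinite on $V_{j-1}$. Let $h$ be a sum of squares of bounded degree
with real zero set $V_{j-1}$, and let the $p_i$ be given by Lemma \ref{select} for
$W_j$.

Let $B$ be the set of points of $V_j$ at which $\la$ has no entry
$>\eta|\la|_\infty/2$ or no entry $<-\eta|\la|_\infty/2$. It is closed and
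contained in $W_j(\R)$, so $hp_0>0$ on $B$. Let $\de\ge2$ be an upper bound for the
degrees of all polynomials involved. If $B\ne\emptyset$, then by (T3) the positive
function $R\mapsto\min\{(hp_0)(x)\mid x\in B,\ |x|\le R\}$ satisfies a polynomial
equation of degree $\de^{O(1)}$ for large $R$. It therefore decays at most like
$R^{-\de^{O(1)}}$. So there are $\gamma>0$ and an integer $e\le\de^{O(1)}$ such that
$$\mu:=(1+|\x|^2)^eh\cdot(p_0g_0,\dots,p_mg_m)$$
satisfies $|\mu|_\infty\ge\gamma|\la|_\infty$ on $B$.

Corresponding entries of $\la$ and $\mu$ never have opposite signs. On $V_{j-1}$ we
have $\mu=0$. On $W_j(\R)\setminus B$ both vectors are uniformly indefinite. On $B$
the vector $\mu$ is uniformly indefinite and dominates $\gamma\la$. So $\la+\mu$ is
$\eta'$-indefinite on $V_j$ for some $\eta'>0$, and it has the required shape. Each
of the boundedly many steps raises the degree bound to a bounded power. The final
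degree is thus bounded.
\end{proof}

For the converse, and again in Section \ref{upper}, we use the identities
\begin{align}
(aa')^2-(bb')^2&=a'^2(a^2-b^2)+b^2(a'^2-b'^2),\label{id1}\\
2(a^2\pm ab)&=(a\pm b)^2+(a^2-b^2),\label{id2}\\
2a(a^2-b^2)&=(a+b)^2(a-b)+(a-b)^2(a+b).\label{id3}
\end{align}
We also use the Markov--Luk\'acs theorem. Together with (\ref{id3}), it shows that
a univariate polynomial of degree $k$ which is nonnegative on $[a,b]$ has
representations of degree at most $k+2$ in the quadratic modules generated by
$(t-a)(b-t)$ and by $t-a,\ b-t$.

The next lemma removes products of generators by rational approximation in the
manner of Newman \cite{new}. Zhao and Gan \cite[Section 5]{zg} use Newman's
construction for the same purpose.

\begin{lemma}\label{products}
Let $0<\theta\le1/2$ and $\ell:=\log(1/\theta)$. There is $q\in\R[U_0,\dots,U_m]$
such that the polynomials
$$q-1\qquad\text{and}\qquad q\prod_{i\in J}(U_i+\theta)\quad
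(J\subseteq\{0,\dots,m\})$$
lie in the quadratic module $Q$ generated by all $U_i$ and $1-U_i$, with
multipliers of degree $O(\ell)$ and norm $2^{O(\ell^2)}$.
\end{lemma}

\begin{proof}
Put $\zeta:=1/(2m+2)$, so that $(1+\zeta)^{m+1}\le2$. For $t>0$,
$$t^{-1/2}=\frac2\pi\int_{-\infty}^\infty\frac{e^y}{t+e^{2y}}\,dy.$$
The logarithmic derivative of the integrand lies in $[-1,1]$. So the Riemann sum
with nodes $jh$, $j\in\Z$, differs from the integral by a factor between $e^{-h}$
and $e^h$. Take $h:=\zeta/10$. For $t\in[\theta,2]$, omitting all but $O(\ell)$
terms causes a relative error of at most $\zeta/10$. We obtain a rational function
$b/a$, with $a=\prod_j(t+e^{2jh})$, such that
$$|tb(t)^2-a(t)^2|\le\zeta a(t)^2\qquad\text{on }[\theta,2].$$
Both $a$ and $b$ have positive coefficients and degree $O(\ell)$. After multiplying
them by a common constant, we have $a(0)b(0)\ge1$ and
$\|a\|,\|b\|\le2^{O(\ell^2)}$.

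Put $\al_i:=a(U_i+\theta)^2$, $\beta_i:=b(U_i+\theta)^2$,
$\ep_i:=(U_i+\theta)\beta_i-\al_i$ and $q:=\prod_i\al_i\beta_i$. The univariate
polynomials $\al_i\beta_i-1$ and $\zeta^2\al_i^2-\ep_i^2$ are nonnegative on
$[0,1]$ and so lie in $Q$. By (\ref{id1}), $q-1\in Q$. Write $\al_K$ and $\ep_K$ for
the products over $i\in K$. By (\ref{id1}) and (\ref{id2}), we have
$\zeta^{|K|}\al_K^2+\al_K\ep_K\in Q$. Hence
$\prod_{i\in J}(U_i+\theta)\al_i\beta_i=\prod_{i\in J}\al_i(\al_i+\ep_i)$ equals
$$\big(2-(1+\zeta)^{|J|}\big)\al_J^2+\sum_{\emptyset\ne K\subseteq J}
\al_{J\setminus K}^2\big(\zeta^{|K|}\al_K^2+\al_K\ep_K\big)\in Q.$$
Multiply this by the squares $\al_i\beta_i$ with $i\notin J$.

All these representations have degree $O(\ell)$. On $[1/4,3/4]^{m+1}$, each
multiplier lies between $0$ and four times the represented polynomial. The norm of
a polynomial of degree $O(\ell)$ is at most $2^{O(\ell)}$ times its maximum modulus
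on this cube. This gives the norm bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}, {\rm(ii)$\Rightarrow$(i)}, and of
Theorem \ref{refute}\rm(a)]
Let $\la=(\la_0,\dots,\la_m)$ be the vector in (ii). Since $\la_0\ge1$, both $\la$
and $\la':=(\la_0+1,\la_1,\dots,\la_m)$ are $\eta/2$-indefinite. Put
$\La:=\sum_i\la_i$ and $\theta:=\eta/(4m+4)$. Wherever $\La\ne0$, some $\la_i$ has
the opposite sign and modulus greater than $\theta|\La|$. So (T1) gives
\begin{equation}\label{stengle}
\La^{2e}+\sum_Js_J\prod_{i\in J}\La(\la_i+\theta\La)=0
\end{equation}
with bounded $e$ and sums of squares $s_J$ of bounded degree. There is a
corresponding identity for $\la'$ and $\La+1$. From now on, we use nothing but
these two identities and $0<\theta\le1/2$.

Suppose that $\g$ has bit size $\tau$. Each sum of squares above is a sum of
boundedly many squares. Regard the coefficients of the squared polynomials,
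including those in the $\si_i$, as unknowns, together with $\theta$ and a further
unknown $y$. The two identities and the equation $\theta(2+y^2)=1$ form a solvable
system to which (T2) applies. We may therefore assume that the $\si_i$ and the
$s_J$ have norm $2^{O(\tau)}$ and that $\ell=\log(1/\theta)=O(\tau)$.

We claim that $\pm\La^N\in M(\g)$ for an odd number $N=O(\ell)$. We may assume
$\La\ne0$. In the representations of Lemma \ref{products}, substitute
$U_i=\la_i/\La$ and multiply by $\La^{2k+1}$, where $k=O(\ell)$ bounds their
degrees. The generators $1$, $U_i$ and $1-U_i$, multiplied by $\La$, become $\La$,
$\la_i$ and $\sum_{j\ne i}\la_j$, which lie in $M(\g)$. The multipliers, multiplied
by $\La^{2k}$, become sums of squares in $\rx$. With
$\tilde q:=\La^{2k+1}q(\la/\La)$, we obtain
$$\tilde q-\La^{2k+1}\in M(\g)\qquad\text{and}\qquad
\tilde q\prod_{i\in J}\La(\la_i+\theta\La)\in M(\g).$$
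Multiplying (\ref{stengle}) by $\tilde q$ gives $-\La^{2e}\tilde q\in M(\g)$. Hence
$-\La^N\in M(\g)$ for $N:=2e+2k+1$. Also $\La^N\in M(\g)$, because $N$ is odd.

In the same way, $\pm(\La+1)^{N'}\in M(\g)$. Expanding $((\La+1)-\La)^{N+N'}$ gives
$$-1=A\La^N+A'(\La+1)^{N'}$$
with $A,A'\in\rx$. Write $4A=(A+1)^2-(A-1)^2$, and likewise for $A'$. This shows
$-1\in M(\g)$. If $\g$ has bit size $\tau$, then every multiplier that has occurred
has degree $O(\tau)$ and norm $2^{O(\tau^2)}$, since $\|\cdot\|$ is
submultiplicative.
\end{proof}

\section{The proof of the upper bound}\label{upper}

We pass from representations of $-1$ to Theorem \ref{main} in three stages:
\begin{itemize}
\item a ball, by a quantitative form of W\"ormann's argument \cite{bw};
\item quadratic polynomials, by Chebyshev amplification as in \cite{ste,zg};
\item arbitrary polynomials, by averaging against a squared polynomial kernel.
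\end{itemize}

\begin{lemma}\label{ball}
Let $\g$ have bit size $\tau$ and let $M(\g)$ be archimedean. Let
$N\le2^{O(\tau)}$ be a positive integer with $|x|^2<N$ on $S(\g)$. Then, for all
$\rho\ge2$,
$$(\rho+1)N-|\x|^2\in M\big(\g,O(\tau+\tau^2/\log\rho)\big).$$
\end{lemma}

\begin{proof}
Put $t:=|\x|^2/N$. As $t$ is a sum of squares, so is $u(t)$ for every univariate
polynomial $u$ that is nonnegative on $[0,\infty)$. Append $|\x|^2-N$ to $\g$ and
apply Theorems \ref{putinar} and \ref{refute}(a). This gives a sum of squares $\si$
such that
$$\si(1-t)-1\in M(\g,O(\tau)),\qquad\deg\si\le2k,\qquad\|\si\|\le2^{O(\tau^2)},$$
where $1\le k=O(\tau)$. For a monomial $\x^\al$ of degree at most $2k$, the
polynomials $(1+|\x|^2)^k\pm\x^\al$ are sums of squares. Hence so is
$C(1+t)^k-\si$, where $C:=(1+\|\si\|)N^k$. For every $j\ge0$,
$$\si-t^j=\si\big(1-(1-t)t^j\big)+t^j\big(\si(1-t)-1\big).$$
It follows that $F(t):=C(1+t)^k-t^j\in M(\g,O(\tau+j))$.

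Take $j:=3k+\lceil\log(2C)/\log\rho\rceil$. It suffices to show that
$$\rho+1-t\ge\frac{F(t)}{C(1+\rho)^k}\qquad\text{for all real }t\ge0.$$
For $t\le\rho$, the right hand side is at most $1$. For $t\ge\rho$, we have
$t^{j-k}\ge2C(1+\rho)^k$, so the right hand side is at most $t^k-2t^k\le-t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refute}\rm(b)]
By (T2) there is an $N$ as in Lemma \ref{ball}. Take $\rho=2^\tau$.
\end{proof}

We record a standard consequence of (\ref{id1})--(\ref{id3}). Let $\bar h$ be any
tuple and let $R\ge1$ be such that $R^2-X_i^2\in M(\bar h,k_0)$ for all $i$. Then
$R^{|\al|}\pm\x^\al\in M(\bar h,k_0+2|\al|)$. Therefore
\begin{equation}\label{dominate}
C\pm u,\ C^2-u^2\in M(\bar h,k_0+4\deg u)\qquad\text{whenever }
C\ge R^{\deg u}\|u\|.
\end{equation}

\begin{lemma}\label{quadratic}
Let $\g$ be as in Theorem \ref{main}. Let $p\in\rx$ satisfy $\deg p\le2$,
$\|p\|\le1$ and $p\ge\de>0$ on $S(\g)$. Then
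$p\in M(\g,O(\de^{-1/2}\ell^2))$, where $\ell:=\tau+\log(1/\de)$.
\end{lemma}

\begin{proof}
Put $R:=\sqrt{3n+3}$ and $\beta:=R^2-|\x|^2$. Lemma \ref{ball} gives
$\beta\in M(\g,O(\tau^2))$, and so $M(\beta,k)\subseteq M(\g,k+O(\tau^2))$. As
$\beta$ is a single polynomial, we also have
$M(\beta,k)M(\beta,k')\subseteq M(\beta,k+k')$.

By rounding, choose $\tilde p$ of degree at most $2$, with rational coefficients of
common denominator $O(1/\de)$, such that $\|p-\de/2-\tilde p\|\le\de/(4R^2)$. Then
$\tilde p>0$ on $S(\g)$. Put $\ep:=\de/8$ and $B:=2R^2$. By (\ref{dominate}), the
polynomials $p-(\tilde p+2\ep)$ and $B\pm\tilde p$ lie in $M(\beta,8)$. It is thus
enough to represent $\tilde p+2\ep$.

Append an integer multiple of $-\tilde p$ to $\g$ and apply Theorems \ref{putinar}
and \ref{refute}(a). Together with (\ref{dominate}), this yields a sum of squares
$\si$ and a number $1\le C\le2^{O(\ell^2)}$ such that
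$$\si\tilde p-1\in M(\g,O(\ell))\qquad\text{and}\qquad C-\si\in M(\beta,O(\ell)).$$
Let $T_j$ be the Chebyshev polynomial of degree $j$ and put
$\chi(t):=\frac\ep{BC}T_j(1-2t/B)^2$. Then $t\chi(t)\le\ep/C$ on $[-B,B]$. We have
$T_j(1+2x)\ge\frac12(1+2\sqrt x)^j$ for $x\ge0$. So some $j=O(\de^{-1/2}\ell^2)$
makes $\chi\ge B$ on $[-B,-\ep]$, and then $\chi(t)+t+\ep\ge0$ on $[-B,B]$. Now
$$\tilde p+2\ep=\big(\chi(\tilde p)+\tilde p+\ep\big)
+\si\Big(\frac\ep C-\tilde p\chi(\tilde p)\Big)+\frac\ep C(C-\si)
+\chi(\tilde p)(\si\tilde p-1).$$
The first three summands lie in $M(\beta,O(j+\ell))$, by the Markov--Luk\'acs
theorem in the case of the first two. The last one lies in $M(\g,O(j+\ell))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\|f\|=1$, so that $\kappa=d^2/f^*\ge d^2$. We write $M$ for
$M(\g,O(\sqrt\kappa(\tau+\log\kappa)^2))$, where the implied constant may grow
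boundedly often. Put $R:=1+1/d$ and $R':=1+2/d$. Since $R^2-X_i^2\ge2/d$ on
$S(\g)$, Lemma \ref{quadratic} gives $R^2-X_i^2\in M$. By (\ref{dominate}),
$3\|u\|\pm u\in M$ whenever $\deg u\le d$.

Let $a\in[-R',R']^n$, put $y_i:=X_i-a_i$, and let $f_a$ be the Taylor polynomial
of $f$ of order one at $a$. The integral form of the remainder gives
$$f-f_a=\sum_{i,j}u_{ij}y_iy_j,\qquad\deg u_{ij}\le d,\qquad
\sum_{i,j}\|u_{ij}\|\le\tfrac12d^2R'^d\le4d^2.$$
Apply the identity
$$2\gamma(y_i^2+y_j^2)\pm4uy_iy_j=(\gamma\pm u)(y_i+y_j)^2+(\gamma\mp u)(y_i-y_j)^2$$
with $u=u_{ij}$ and $\gamma=3\|u_{ij}\|$. With $H:=12d^2$, we get
\begin{equation}\label{taylor}
H|\x-a|^2\pm(f-f_a)\in M.
\end{equation}
In particular, the quadratic polynomial $f_a+H|\x-a|^2-f^*/2$ is at least $f^*/2$
on $S(\g)$. Its norm is $O(d^2)$, so it lies in $M$ by Lemma \ref{quadratic}.
Adding (\ref{taylor}) gives
\begin{equation}\label{penalty}
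f-\frac{f^*}2+2H|\x-a|^2\in M\qquad\text{for all }a\in[-R',R']^n.
\end{equation}

We remove the term $|\x-a|^2$ by averaging. Let $\de:=1/(c_1\kappa)$, with a
bounded constant $c_1\ge2$ to be chosen, and note that $\sqrt\de\le1/d$. Let $w(s)$
be the multiple of $T_j(1+(\de-s^2)/25)^2$ that has integral $1$ over
$[-\sqrt\de,\sqrt\de]$. For some $j=O(\de^{-1/2}\log(1/\de))$, we have
$w(s)\le\de$ whenever $\sqrt\de\le|s|\le5$. The polynomials
$$z(t):=\int_{-R'}^{R'}w(t-s)\,ds,\qquad v(t):=\int_{-R'}^{R'}w(t-s)(t-s)^2\,ds$$
then satisfy $0\le z-1\le6\de$ and $v\le151\de$ on $[-R,R]$. Hence
$(6\de)^2-(z(X_i)-1)^2$ and $151\de-v(X_i)$ lie in $M$.

Suppose that $\deg G\le\max\{d,2\}$, that $\|G\|=O(d^2)$, and that
$G+2H(X_i-s)^2\in M$ for all $s\in[-R',R']$. Multiply by the square $w(X_i-s)$ and
integrate over $s$. A convex cone of finite dimension contains the integrals of
continuous functions with values in it, so
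$$z(X_i)G+2Hv(X_i)\in M.$$
By (\ref{dominate}), $C^2-G^2\in M$ for some $C=O(d^2)$. By (\ref{id1}) and
(\ref{id2}), this implies $6\de C-(z(X_i)-1)G\in M$. Adding up, we find
$G+6\de C+302H\de\in M$.

Apply this to (\ref{penalty}) for $a_1,\dots,a_n$ in turn. It follows that
$f-f^*/2+c_2d^2\de\in M$, where $c_2$ is bounded and independent of $c_1$. Since
$d^2\de=f^*/c_1$, any bounded $c_1\ge2c_2$ gives $f\in M$.
\end{proof}

\begin{remark}\label{schm}
Drop the archimedean hypothesis in Theorem \ref{main} and work in the preordering.
By (T1) and (T2), Theorem \ref{refute}(a) can then be replaced by a representation
of bounded degree and norm $2^{O(\tau)}$. In Lemmas \ref{ball} and \ref{quadratic},
the multiplier $\si$ now lies in the preordering, which does no harm, and $\log C$
is $O(\tau)$ and $O(\ell)$, respectively. The same proof therefore gives
$f\in T(\g,O(\sqrt\kappa\,(\tau+\log\kappa)))$.
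\end{remark}

\section{The proof of the lower bound}\label{lower}

The inequalities $y\ge0$, $z\ge0$, $yz\le-\vartheta^2$ are contradictory, but a
quadratic module cannot multiply the first two. This obstruction underlies the
example of Jacobi and Prestel \cite[Example 6.3.1]{pd} and the lower bounds in
\cite{bs,tb,zg}. We place it at distance about $\ep$ from the feasible set, with
$\vartheta$ depending on both $\ep$ and $\tau$.

Let $\vartheta=2^{-\la}$ with $\la\ge2000$ and put $J:=\lfloor\la/100\rfloor$.
Define a linear form $L_0$ on $\R[y,z]$ by
$$L_0(y^az^b):=(-1)^{ab}\,\vartheta^{a+b}\,16^{a^2+b^2}\quad\text{if }a+b\le2J,$$
and by $L_0(y^az^b):=0$ otherwise.

\begin{lemma}\label{jp}
If $p\in\R[y,z]$ has degree less than $J$, then $L_0(hp^2)\ge0$ for each $h$ among
$1$, $y$, $z$, $-yz-\vartheta^2$ and $1/4-y^2-z^2$.
\end{lemma}

\begin{proof}
For $\al=(a,b)$, put $\mu_\al:=|L_0(y^az^b)|$. For a multi-index $e$ with
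$e_1+e_2\le2$, put $\Delta_e:=\sum_\al p_\al^2\mu_{2\al+e}$, where the $p_\al$ are
the coefficients of $p$. We have
$$\mu_{\al+\beta+e}=16^{-|\al-\beta|_2^2}\sqrt{\mu_{2\al+e}\mu_{2\beta+e}}
\qquad\text{and}\qquad\sum_{0\ne\gamma\in\Z^2}16^{-|\gamma|_2^2}<\frac12.$$
By diagonal dominance, $(-1)^{e_1e_2}L_0(y^{e_1}z^{e_2}p^2)$ lies between
$\Delta_e/2$ and $3\Delta_e/2$. The claim follows, because
$\Delta_{(1,1)}\ge256\vartheta^2\Delta_0$, while $\Delta_{(2,0)}$ and
$\Delta_{(0,2)}$ are at most $\vartheta^216^{8J}\Delta_0\le2^{-\la}\Delta_0$.
\end{proof}

\begin{remark}\label{linear}
For an integer $\tau\ge4000$, the tuple $\g=(y,\,z,\,-2^\tau yz-1,\,1-y^2-z^2)$
satisfies $-1\in M(\g)$ by Theorem \ref{putinar}. Lemma \ref{jp} with $\la=\tau/2$
shows that $-1\notin M(\g,2J-2)$. So the degree in Theorem \ref{refute}(a) has the
right order.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
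Name the variables $x,v,y,z$ and let $\g$ consist of
$$x(x+v)^2,\quad v,\quad y,\quad z,\quad1-2|\x|^2,\quad
2^{\tau-1}\big((x+v)^2-v^2yz\big)-v^{2002}.$$
The first inequality says that $x\ge0$ or $x=-v$. Given the others, the last one
holds if $x\ge0$ and fails if $x=-v<0$. So $S(\g)$ is the stated set. From now on
we divide $g_6$ by $2^{\tau-1}$.

Let $0<\ep\le1/4$ and define $\vartheta=2^{-\la}$ by
$\vartheta^2=2^{1-\tau}\ep^{2000}$. Thus
$$\la=\frac{\tau-1}2+1000\log_2(1/\ep)\ge2000.$$
It suffices to prove that $x+\ep/2\notin M(\g,k)$ for
$k:=\lfloor10^{-5}\la^2\ep^{-1/2}\rfloor$. Note that $k$ and $1/\ep$ are at most
$2^{\la/20}$. Put $Q:=[0,1/4]^4$. For a polynomial $u$, write
$\hat u:=u(-\ep,\ep,y,z)$ and define
$$L(u):=\ep\int_Qu+L_0(\hat u).$$
Then $L(x+\ep/2)\le\ep/256-\ep/2<0$. It remains to show that $L(g_ip^2)\ge0$ for
$0\le i\le6$ and all $p$ with $\deg p\le k$ and $\max_Q|p|=1$.

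By Markov's inequality, the partial derivatives of $p$ have modulus at most $8k^2$
on $Q$. Put $s:=1/(128k^2)$. Then $Q$ contains a cube of side $s$ on which
$|p|\ge1/2$ and all coordinates are at least $s$. On this cube $g_i\ge s^3$, and
$g_i\ge0$ on all of $Q$. Hence
\begin{equation}\label{mass}
\ep\int_Qg_ip^2\ge\frac{\ep s^7}4\ge2^{-\la}.
\end{equation}

By the extremal property of Chebyshev polynomials,
$|\hat p|\le T_k(1+8\ep)\le e^{4k\sqrt\ep}$ on $[0,1/4]^2$. By Markov's
inequality again, the coefficients of $\hat p$ in degree $j$ have modulus at most
$(8k^2)^je^{4k\sqrt\ep}$. Let $q$ be the part of $\hat p$ of degree less than $J$.
Each $\hat g_i$ is a nonnegative combination of the polynomials in Lemma \ref{jp};
in particular, $\hat g_1=0$ and $\hat g_6=\ep^2(-yz-\vartheta^2)$. Hence
$L_0(\hat g_iq^2)\ge0$.

The polynomial $\hat g_i(\hat p^2-q^2)$ has no terms of degree less than $J$. Since
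$\|\hat g_i\|\le5$, its homogeneous part of degree $j$ has norm at most
$5(32k^2)^je^{8k\sqrt\ep}$. On monomials of degree $j$ we have
$|L_0|\le(2^{8J}\vartheta)^j$. Since $32k^22^{8J}\vartheta\le2^{-\la/2}$ and
$J\ge\la/200$, it follows that
$$L_0(\hat g_i\hat p^2)\ge-10\,e^{8k\sqrt\ep}\,2^{-\la^2/400}\ge-2^{-\la^2/500}
\ge-2^{-\la}.$$
Together with (\ref{mass}), this gives $L(g_ip^2)\ge0$.
\end{proof}

\end{document}
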